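\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\TC}{3\mathrm{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}

\title[Non-primitive axial algebras of Jordan type]{Non-primitive axial algebras of Jordan type and their Miyamoto groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An axial algebra of Jordan type $\eta$ is a commutative algebra generated by idempotents which have a Peirce decomposition with eigenvalues $1$, $0$ and $\eta$. The theory of these algebras assumes that the $1$-eigenspaces are $1$-dimensional, and Cuypers asked whether there is a theory without this assumption. We show that there is one for the groups. If $\eta \neq \frac{1}{2}$, then the Miyamoto group is always locally finite and, in characteristic not $2$ or $3$, the groups which occur are exactly the centre-free subdirect products of $3$-transposition groups. We also determine the universal $2$-generated algebra, which has dimension six. The algebras themselves behave very differently from primitive ones. We construct a family of simple $15$-dimensional algebras for $S_6$ and show that, for all but at most four values of $\eta$, every commutative algebra of countable dimension embeds in a simple algebra generated by three axes.
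\end{abstract}

\maketitle

\section{Introduction}

Axial algebras were introduced by Hall, Rehren and Shpectorov \cite{HRS1, HRS2} to capture the way in which the Monster arises from the Griess algebra and the Moonshine vertex operator algebra. They are commutative non-associative algebras generated by semisimple idempotents, called \emph{axes}, whose eigenspaces multiply according to a fusion law. When the law is $\Z_2$-graded, each axis $a$ gives an automorphism $\tau_a$, and these generate the \emph{Miyamoto group}. The basic problem is to find which groups a given fusion law can produce.

Almost all work on this problem assumes that the axes are \emph{primitive}, meaning that the $1$-eigenspace of an axis is spanned by the axis. This is a condition on dimension and not a fusion rule, and it is easily lost. For instance, Castillo-Ramirez and McInroy \cite{CM} must exclude some structure parameters to keep the small idempotents of a code algebra primitive, and they suggest a definition of axis in which primitivity can be dropped. On the other hand, Castillo-Ramirez \cite{CR} has shown that, in the presence of a non-degenerate form satisfying the Norton inequality, the fusion rules for the eigenvalues $1$ and $0$ hold for every idempotent, primitive or not. So one would like to know whether it is the fusion law which controls the group, or primitivity.

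The test case is the law of \emph{Jordan type} $\eta$, which has eigenvalues $1$, $0$ and $\eta$ (see Table \ref{tab:law}). For primitive axes and $\eta \neq \frac{1}{2}$, the picture is complete. The Miyamoto involutions are $3$-transpositions, the algebra is spanned by axes and, apart from $1$-dimensional direct summands, it is a quotient of a Matsuo algebra \cite{HRS2, HSS}. In particular, it has a Frobenius form and it is finite-dimensional if it is finitely generated. The proofs use primitivity from the first step, where the projection of one axis onto the $1$-eigenspace of another is treated as a scalar. Cuypers \cite[Problem 4.1]{GS} has asked whether a theory of algebras of Jordan type can be developed without it.

In this paper, we answer this question. \emph{From now on, axes are not assumed to be primitive.} We work over a field $\F$ of characteristic not $2$ and make no assumption on the dimension, or on the existence of a form. By taking diagonal axes in a direct product of Matsuo algebras, one obtains subdirect products of $3$-transposition groups (see Definition \ref{def:subdirect}). Our main result is that the fusion law alone rules out all other groups.

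\begin{maintheorem}\label{main:groups}
Let $A$ be an axial algebra of Jordan type $\eta \neq \frac{1}{2}$, with Miyamoto group $G$ and set of non-trivial Miyamoto involutions $D$.
\begin{enumerate}
\item[$1.$] The group $G$ is locally finite and has trivial centre. Moreover, $(de)^6 = 1$ for all $d, e \in D$.
\item[$2.$] If the characteristic is not $3$, then $(G,D)$ is a subdirect product of $3$-transposition groups. In characteristic $3$, this holds modulo a normal $3$-subgroup of $G$.
\end{enumerate}
Conversely, every subdirect product of $3$-transposition groups with trivial centre occurs, for every $\F$ and $\eta$.
\end{maintheorem}

For $\eta = \frac{1}{2}$, every centre-free group generated by involutions occurs (Example \ref{ex:half}). So, outside characteristic $3$, there is a sharp dichotomy between $\eta = \frac{1}{2}$ and all other values. We do not know whether the normal $3$-subgroup is really needed in characteristic $3$.

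The first step towards Theorem \ref{main:groups} is an analogue of Sakuma's theorem. We write $\TC(\eta)$ for the $3$-dimensional Matsuo algebra of $S_3$.

\begin{maintheorem}\label{main:two}
Let $\eta \neq \frac{1}{2}$. The universal algebra generated by two axes of Jordan type $\eta$ has dimension six. It is $\TC(\eta) \oplus \F \oplus \F \oplus \F$ if $\eta \neq 2$. If $\eta = 2$, it is $E \oplus \F \oplus \F$, where $E$ is $\TC(-1)$ with an identity adjoined.
\end{maintheorem}

In the primitive theory, the $2$-generated algebras give the $3$-transposition property directly. Here they only give $(de)^6 = 1$, and the order six does occur. This is too weak to be useful, because it says nothing about how $(de)^2$ and $(de)^3$ sit inside the whole group. We prove that these two elements have disjoint supports in $A$, and then use the algebra product to show that the supports stay disjoint when one of the two is conjugated. This is what splits $G$ as a subdirect product.

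In view of these theorems, one might expect the algebras to be subdirect products of Matsuo algebras too. This is false, and it fails as badly as possible as soon as there are three generators.

\begin{maintheorem}\label{main:algebras}
\leavevmode
\begin{enumerate}
\item[$1.$] Let $\eta \neq 2, -1, -\frac{1}{2}$. There is a simple $15$-dimensional axial algebra of Jordan type $\eta$ with Miyamoto group $S_6$ and a non-degenerate Frobenius form. Its fifteen generating axes have $\dim A_1 = 3$ and $\dim A_0 = 6$, and they do not span the algebra.
\item[$2.$] Let $\eta \neq 2, -1, -\frac{1}{4}, \frac{5}{4}$ and let $C$ be any commutative algebra of finite or countable dimension. Then $C$ is a subalgebra of a simple algebra of dimension $2\dim C + 22$ which is generated by three axes of Jordan type $\eta$, has a Miyamoto group of order $18$ and has no Frobenius form.
\end{enumerate}
\end{maintheorem}

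So the finiteness and the structure of the group come from the fusion law, whereas the finite dimension of the algebra and the existence of a Frobenius form depend on primitivity.

The closest earlier work is \cite{HRS2}. We use the invariant element $ab - \eta(a+b)$ and Seress's lemma as they are used there. The device of computing the square of this element from each of the two axes in turn comes from the proofs of Sakuma's theorem \cite{Sakuma, IPSS, HRS1}. Other relaxations of primitivity have been considered by De Medts and Van Couwenberghe \cite{DV}, for modules over axial algebras, and by Rowen and Segev \cite{RS}, for algebras which need not be commutative. The only deep result that we quote is the local finiteness of $3$-transposition groups, due to Cuypers and Hall \cite{CH}.

The paper is organised as follows. Section \ref{sec:background} contains the definitions and some preliminary lemmas. In Section \ref{sec:two}, we study a pair of axes and prove Theorem \ref{main:two}. Theorem \ref{main:groups} is proved in Section \ref{sec:groups}, and the algebras in Theorem \ref{main:algebras} are constructed in Section \ref{sec:examples}.

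\section{Background}\label{sec:background}

We first recall what we need about groups and then turn to the algebras. All algebras are commutative, but not necessarily associative, and $\eta \in \F \setminus \{0,1\}$. Automorphisms act on the right.

\subsection{$3$-transposition groups}

A \emph{$3$-transposition group} is a pair $(G,D)$, where $D$ is a normal set of involutions generating $G$, such that $de$ has order at most three for all $d,e \in D$. We allow $D$ to be empty, or to be a union of several classes.

\begin{theorem}[Cuypers and Hall \cite{CH}]\label{thm:CH}
Every $3$-transposition group is locally finite.
\end{theorem}

Different classes in $D$ commute with one another, so this statement follows from the case of a single class.

\begin{definition}\label{def:subdirect}
Let $G$ be generated by a normal set $D$ of involutions. We say that $(G,D)$ is a \emph{subdirect product of $3$-transposition groups} if there are surjective homomorphisms $\phi_i \colon G \to G_i$, whose kernels have trivial intersection, such that each $(G_i, D^{\phi_i} \setminus \{1\})$ is a $3$-transposition group.
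\end{definition}

\begin{lemma}\label{lem:bounded}
There is a function $f$ such that, if $(G,D)$ is a subdirect product of $3$-transposition groups, then any $n$ elements of $D$ generate a group of order at most $f(n)$.
\end{lemma}
\begin{proof}
Let $W$ be the free product of $n$ groups of order two. Call a normal subgroup $K$ of $W$ \emph{good} if $(de)^2 \in K$ or $(de)^3 \in K$ whenever $d$ and $e$ are conjugates of generators. By Theorem \ref{thm:CH}, good subgroups have finite index.

Suppose that $K_1, K_2, \dots$ are distinct good subgroups. Since $W$ is countable, we may pass to a subsequence so that each $w \in W$ lies either in almost all of the $K_i$, or in only finitely many. The elements of the first kind form a good subgroup $K$. This has finite index and so is finitely generated. Hence $K \leq K_i$ for almost all $i$, which is impossible as $W/K$ is finite.

So there are only finitely many good subgroups, and their intersection $W_0$ has finite index $f(n)$. The group generated by $n$ elements of $D$ is a quotient of $W/W_0$.
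\end{proof}

\subsection{Axial algebras of Jordan type}

For $a$ in an algebra $A$, let $\ad_a$ be the map $x \mapsto ax$ and let $A_\lambda(a)$, or just $A_\lambda$, be its $\lambda$-eigenspace.

\begin{table}[!htb]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{c||c|c|c}
$\star$ & $1$ & $0$ & $\eta$ \\ \hline \hline
$1$ & $1$ & & $\eta$ \\ \hline
$0$ & & $0$ & $\eta$ \\ \hline
$\eta$ & $\eta$ & $\eta$ & $1,0$
\end{tabular}
\vspace{4pt}
\caption{Fusion law of Jordan type $\eta$}\label{tab:law}
\end{table}

\begin{definition}
An idempotent $a \in A$ is an \emph{axis of Jordan type $\eta$} if $A = A_1 \oplus A_0 \oplus A_\eta$ and $A_\lambda A_\mu \subseteq \bigoplus_{\nu \in \lambda \star \mu} A_\nu$, where $\star$ is given by Table \ref{tab:law}. It is \emph{primitive} if $A_1 = \F a$. An \emph{axial algebra of Jordan type $\eta$} is an algebra $A$ together with a generating set $X$ of such axes.
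\end{definition}

In particular, $A_1A_0 = 0$. We put $A_+(a) := A_1 \oplus A_0$ and $\gamma := \eta(1-\eta)$. The \emph{Miyamoto involution}
\begin{equation}\label{eq:tau}
\tau_a := 1 - \tfrac{2}{\gamma}(\ad_a - \ad_a^2)
\end{equation}
fixes $A_+(a)$ and negates $A_\eta(a)$, so it is an automorphism of order at most two. By \eqref{eq:tau}, it preserves every ideal and every subalgebra containing $a$. If $g \in \Aut(A)$, then $a^g$ is an axis and $\tau_{a^g} = g^{-1}\tau_a g$. The \emph{Miyamoto group} is $G := \langle \tau_a : a \in X \rangle$. Replacing $X$ by $X^G$ does not change $G$, so we assume that $X$ is $G$-invariant, except when counting generators. Then $D := \{\tau_a : a \in X\} \setminus \{1\}$ is a normal subset of $G$.

A \emph{Frobenius form} is a non-zero bilinear form such that $(xy,w) = (x,yw)$ for all $x,y,w \in A$.

The next two lemmas are well known for primitive axes.

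\begin{lemma}[Seress]\label{lem:seress}
If $a$ is an axis and $x \in A_+(a)$, then $\ad_x$ commutes with $\ad_a$.
\end{lemma}
\begin{proof}
By Table \ref{tab:law}, $\ad_x$ preserves each eigenspace of $\ad_a$.
\end{proof}

For axes $c$ and $d$, we define
\[
s(c,d) := cd - \eta(c+d).
\]

\begin{lemma}\label{lem:s}
The element $s = s(c,d)$ is fixed by $\tau_c$ and $\tau_d$. If $d_+ := \frac{1}{2}(d + d^{\tau_c})$, then
\[
cd_+ = s + \eta d_+ + \eta c \qquad \mbox{and} \qquad cs = (1-\eta)s + \gamma d_+ - \eta^2 c.
\]
\end{lemma}
\begin{proof}
Since $d - d_+ \in A_\eta(c)$, we have $s = cd_+ - \eta d_+ - \eta c \in A_+(c)$. By symmetry, $s \in A_+(d)$. As $cd_+ \in A_1(c)$, we get $cs = (1-\eta)cd_+ - \eta c$, and the second formula follows from the first.
\end{proof}

\subsection{Matsuo algebras}

Let $(G,D)$ be a $3$-transposition group. The \emph{Matsuo algebra} $M_\eta(G,D)$ has basis $D$. Its product and its Frobenius form are given by
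\[
de = \begin{cases} d & \\ 0 & \\ \frac{\eta}{2}(d + e - d^e) & \end{cases}
\qquad
(d,e) = \begin{cases} 1 & \mbox{if } d = e, \\ 0 & \mbox{if } d \neq e \mbox{ commute in } G, \\ \frac{\eta}{2} & \mbox{otherwise.} \end{cases}
\]
Each $d \in D$ is a primitive axis of Jordan type $\eta$ and $\tau_d$ permutes the basis as conjugation by $d$ \cite{HRS2}. We write $\TC(\eta)$ and $M_9(\eta)$ for the Matsuo algebras of $S_3$ and $3^2{:}2$, which have dimensions three and nine.

\begin{lemma}\label{lem:matsuo}
The algebra $\TC(\eta)$ is simple and unital if $\eta \neq 2, -1$. The algebra $M_9(\eta)$ is simple and unital if $\eta \neq 2, -\frac{1}{4}$.
\end{lemma}
\begin{proof}
The sum of the basis elements acts as the scalar $1+\eta$, or $1+4\eta$, respectively. The Gram determinant is this scalar times a power of $1 - \frac{\eta}{2}$. So a non-zero ideal contains some $v$ with $(v,d) \neq 0$ for some $d \in D$. It then contains the component of $v$ in $A_1(d)$, which is $(v,d)d$. Since $D$ is a single class, it contains $D$.
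\end{proof}

There are three easy sources of non-primitive axes.

\begin{example}\label{ex:product}
Let $(G,D)$ be a subdirect product of $3$-transposition groups $(G_i, D_i)$ and suppose that $Z(G) = 1$. For $d \in D$, define
\[
a_d := (d^{\phi_i})_i \in \prod_i M_\eta(G_i, D_i),
\]
where the $i$th entry is taken to be zero if $d^{\phi_i} = 1$. This is an axis, because the conditions can be checked in each coordinate. The group $G$ acts on the product by conjugation, with $a_d^g = a_{d^g}$, and $d$ acts as $\tau_{a_d}$. The map $d \mapsto a_d$ is injective and $Z(G) = 1$, so $G$ acts faithfully on the subalgebra generated by the $a_d$. Hence $G$ is its Miyamoto group.
\end{example}

\begin{example}\label{ex:complement}
If $A$ has an identity and $a$ is an axis of Jordan type $1-\eta$, then $1-a$ is an axis of Jordan type $\eta$. The $1$- and $0$-eigenspaces are interchanged and the Miyamoto involution is the same.
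\end{example}

\begin{example}\label{ex:half}
Let $G$ be any group generated by a normal set $D$ of involutions and give the group algebra $\F G$ the Jordan product $\frac{1}{2}(xy+yx)$. For $d \in D$, the element $\frac{1}{2}(1+d)$ is an axis of Jordan type $\frac{1}{2}$ whose Miyamoto involution is conjugation by $d$. These axes generate an algebra with Miyamoto group $G/Z(G)$.
\end{example}

\section{Pairs of axes}\label{sec:two}

Throughout this section, $\eta \neq \frac{1}{2}$ and $a$ and $b$ are axes of an algebra $A$, which they need not generate. Let $H := \langle \tau_a, \tau_b \rangle$ and $\rho := \tau_a\tau_b$, and let $A^H$ be the subalgebra of elements fixed by $H$. For $k \in \Z$, set
\[
a_{2k} := a^{\rho^k} \qquad \mbox{and} \qquad a_{2k+1} := b^{\rho^k}.
\]
Then $\tau_i := \tau_{a_i}$ equals $\tau_0\rho^i$, and it maps $a_j$ to $a_{2i-j}$.

\begin{proposition}\label{prop:pair}
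The element $\delta := a_0 - a_3$ lies in $A^H$. Moreover, $\rho^6 = 1$ and
\[
(\rho^2 - 1)(\rho^3 - 1) = 0 \quad \mbox{in } \End(A).
\]
\end{proposition}

The proof needs two lemmas. We use the notation
\begin{gather*}
m := \tfrac{1}{2}(a_1 + a_{-1}), \qquad m' := \tfrac{1}{2}(a_2 + a_{-2}), \\
s := s(a_0,a_1), \qquad t := s(a_{-1},a_1), \qquad t' := s(a_0,a_2).
\end{gather*}
By Lemma \ref{lem:s}, $s \in A^H$. The element $t$ is fixed by $\tau_1$ for the same reason, and by $\tau_0$ because this swaps $a_{-1}$ and $a_1$. So $t \in A^H$, and likewise $t' \in A^H$. It follows that $s = s(a_i, a_{i+1})$ for all $i$ and that $t' = s(a_0, a_{-2})$.

\begin{lemma}\label{lem:products}
We have
\begin{enumerate}
\item[$1.$] $s^2 = (1 - 4\eta + 2\eta^2)s + \frac{\gamma}{2}\big(t + (1-2\eta)(a + m + m')\big)$,
\item[$2.$] $at = (1-2\eta)s + \eta t + \gamma m' - \eta^2 a$,
\item[$3.$] $at' = (1-\eta)t' + \gamma m' - \eta^2 a$.
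\end{enumerate}
\end{lemma}
\begin{proof}
Part three is Lemma \ref{lem:s} for the pair $(a_0,a_2)$. Let $p := am$. Then $p \in A_1(a)$ and $m - p \in A_0(a)$, so $p(m-p) = 0$. Together with Lemma \ref{lem:seress}, this gives
\begin{equation}\label{eq:p}
p^2 = pm = a(m^2).
\end{equation}
By Lemma \ref{lem:s} for the pairs $(a_0,a_1)$ and $(a_{\pm 1}, a_0)$, and by the definition of $t$,
\begin{align*}
p &= s + \eta m + \eta a, \\
ms &= (1-\eta)s + \tfrac{\gamma}{2}(a + m') - \eta^2 m, \\
m^2 &= \tfrac{1}{2}t + (\tfrac{1}{2} + \eta)m.
\end{align*}
Therefore
\begin{equation}\label{eq:pm}
\begin{split}
pm &= ms + \eta m^2 + \eta p \\
&= s + \tfrac{\eta}{2}t + (\tfrac{\gamma}{2} + \eta^2)a + (\tfrac{\eta}{2} + \eta^2)m + \tfrac{\gamma}{2}m'.
\end{split}
\end{equation}
We square $s = p - \eta m - \eta a$ and multiply the formula for $m^2$ by $a$. Using \eqref{eq:p} and $ap = p$, we obtain
\begin{align*}
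s^2 &= (1-2\eta)pm + \eta^2 m^2 + \eta^2 a - 2\gamma p, \\
at &= 2pm - (1+2\eta)p.
\end{align*}
Substituting for $p$, $m^2$ and $pm$ gives parts one and two.
\end{proof}

\begin{lemma}\label{lem:delta}
We have $\delta \in A^H$ and $t' - t = (1-2\eta)\delta$.
\end{lemma}
\begin{proof}
Interchanging $a$ and $b$ replaces $a_i$ by $a_{1-i}$, fixes $s$ and swaps $t$ and $t'$. So Lemma \ref{lem:products} gives two expressions for $s^2$. As $\gamma \neq 0$, comparing them shows that
\begin{equation}\label{eq:v}
t - t' = \tfrac{1}{2}(1-2\eta)v, \qquad \mbox{where } v := a_1 + a_3 - a_0 - a_{-2}.
\end{equation}
Since $\eta \neq \frac{1}{2}$, we have $v \in A^H$. By parts two and three of Lemma \ref{lem:products}, $a(t-t') \in A^H$ and hence $av \in A^H$. Expanding directly,
\[
av = s + s(a_0,a_3) - t' + \eta v - (1-2\eta)a_0.
\]
It follows that
\[
s(a_0,a_3) - (1-2\eta)a_0 \in A^H.
\]
Now apply this conclusion to the pair $(a_3,a_2)$ in place of $(a,b)$. This replaces $a_i$ by $a_{3-i}$ and does not change $H$, so $s(a_0,a_3) - (1-2\eta)a_3 \in A^H$. Subtracting, we find that $\delta \in A^H$. In particular, $\delta = \delta^{\rho^{-1}} = a_{-2} - a_1$. So $v = -2\delta$ and the second claim is \eqref{eq:v}.
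\end{proof}

Applying $\tau_0$, $\tau_1$, $\tau_2$ and $\tau_3$ to $\delta$, we get
\begin{equation}\label{eq:delta}
a_0 - a_3 = a_0 - a_{-3} = a_2 - a_{-1} = a_4 - a_1 = a_6 - a_3.
\end{equation}
So $a_{-3} = a_3$ and $a_0 = a_6$, and therefore $a_{i+6} = a_i$ for all $i$.

\begin{proof}[Proof of Proposition $\ref{prop:pair}$]
The first claim is in Lemma \ref{lem:delta}. As $a_3 = a_{-3}$, we have $\tau_0\rho^3 = \tau_0\rho^{-3}$, so $\rho^6 = 1$. Thus $z := \rho^3 = \tau_0\tau_3$ is central in $H$ and $z^2 = 1$. Let $V$ be its $(-1)$-eigenspace, which is the image of $z - 1$. It remains to show that $\rho^2$ acts trivially on $V$.

Since $\tau_0$ fixes $a_3$, the maps $\ad_{a_0}$ and $\ad_{a_3}$ commute by Lemma \ref{lem:seress}. The space $V$ is the sum of their joint eigenspaces for which exactly one of the two eigenvalues is $\eta$. On the part of $V$ negated by $\tau_0$, the eigenvalues of $\ad_\delta$ lie in $\{\eta, \eta - 1\}$. On the part fixed by $\tau_0$, they lie in $\{-\eta, 1-\eta\}$. These two sets are disjoint, because $\eta \neq 0, 1, \frac{1}{2}$. Hence $\tau_0$ acts on $V$ as a polynomial in $\ad_\delta$. But $\tau_1$ fixes $\delta$ and preserves $V$, so $\tau_0$ and $\tau_1$ commute on $V$.
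\end{proof}

\begin{proof}[Proof of Theorem $\ref{main:two}$]
Let $B$ be the span of $s$, $t$ and all the $a_i$. By \eqref{eq:delta}, it is spanned by $a_0$, $a_1$, $a_2$, $\delta$, $s$ and $t$. It is $H$-invariant and, by Lemma \ref{lem:delta}, it contains $t'$. Lemmas \ref{lem:s}, \ref{lem:products} and \ref{lem:delta} show that $aB \subseteq B$. By symmetry $bB \subseteq B$, and so $a_iB \subseteq B$ for all $i$. If $x$ is $s$ or $t$, then $x(a_ia_j) = a_i(xa_j) \in B$ by Lemma \ref{lem:seress}, so $xs, xt \in B$. Hence $B$ is a subalgebra, and two axes always generate an algebra of dimension at most six.

We now attain this bound. If $\eta \neq 2$, let $x,y,w$ be the standard basis of $\TC(\eta)$ and put
\[
E := \TC(\eta) \oplus \F e, \qquad x' := x + e, \quad y' := y + e, \quad w' := w + e,
\]
where $e^2 = e$. If $\eta = 2$, let $x,y,w$ be the standard basis of $\TC(-1)$, let $E$ be this algebra with an identity adjoined and put $x' := 1-x$, $y' := 1-y$ and $w' := 1-w$. In both cases, $x'$, $y'$ and $w'$ are axes of Jordan type $\eta$ and the Miyamoto involution of each swaps the other two. We have
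\[
x'y' - \tfrac{\eta}{2}(x' + y' - w') = \begin{cases} (1 - \frac{\eta}{2})e & \mbox{if } \eta \neq 2, \\ -\frac{1}{2}(x+y+w) & \mbox{if } \eta = 2. \end{cases}
\]
In the second case, the characteristic is not $3$, as $\eta \neq \frac{1}{2}$. So in both cases, $x'$ and $y'$ generate $E$.

Let $Y := E \oplus \F e_1 \oplus \F e_2$, where $e_i^2 = e_i$. For the axes $x' + e_1$ and $y' + e_2$, we have $\delta = e_1 - e_2$ and $\delta^2 = e_1 + e_2$, so these axes generate $Y$. Finally, the axes $(x' + e_1, a)$ and $(y' + e_2, b)$ generate a subalgebra of $Y \oplus B$ which has dimension at most six and projects onto both summands. As $\dim Y = 6$, it is the graph of a surjective homomorphism $Y \to B$.
\end{proof}

\section{The Miyamoto group}\label{sec:groups}

In this section, we pass from pairs of axes to the whole group. We continue to assume that $\eta \neq \frac{1}{2}$. For $g \in \Aut(A)$, we write $[A,g] := \{x^g - x : x \in A\}$.

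\subsection{Disjoint automorphisms}

\begin{definition}
Two automorphisms $g$ and $h$ of $A$ are \emph{disjoint} if
\[
(g-1)(h-1) = (h-1)(g-1) = 0.
\]
In other words, $g$ fixes $[A,h]$ pointwise and $h$ fixes $[A,g]$ pointwise.
\end{definition}

By Proposition \ref{prop:pair}, $\rho^2$ and $\rho^3$ are disjoint. In an arbitrary linear group, this property is destroyed by conjugating just one of the two elements. For our algebras, it is not.

\begin{proposition}\label{prop:disjoint}
Let $g$ and $z$ be disjoint automorphisms of $A$ with $z^2 = 1$ and let $c$ be an axis. Then $g$ and $\tau_c z \tau_c$ are disjoint.
\end{proposition}

This will follow from the next two lemmas.

\begin{lemma}\label{lem:annihilate}
If $g$ and $z$ are disjoint and $z^2 = 1$, then $[A,g]\,[A,z] = 0$.
\end{lemma}
\begin{proof}
The space $[A,z]$ is the $(-1)$-eigenspace of $z$ and $g$ acts trivially on it. So every element of $[A,g]$ has the form $x^g - x$ with $x^z = x$. If $y \in [A,z]$, then also $xy \in [A,z]$, and hence $x^gy = (xy)^g = xy$.
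\end{proof}

\begin{lemma}\label{lem:key}
Let $c$ and $d$ be axes and let $u := c-d$. Suppose that $V$ is a subspace such that $uV = 0$ and $(u^2)V \subseteq V$. Then $y^{\tau_c} = y^{\tau_d}$ for all $y \in V$.
\end{lemma}
\begin{proof}
Let $s := s(c,d)$. Then $u^2 = (1-2\eta)(c+d) - 2s$, and so
\[
2(1-2\eta)c = u^2 + 2s + (1-2\eta)u.
\]
Let $y \in V$. By assumption, $u$ annihilates $(u^2)y$ and $uy$. By Lemmas \ref{lem:seress} and \ref{lem:s}, $\ad_s$ commutes with $\ad_c$ and $\ad_d$, so $u(sy) = s(uy) = 0$ too. Since $\eta \neq \frac{1}{2}$, we conclude that $u(cy) = 0$. Therefore
\[
cy = dy \qquad \mbox{and} \qquad c(cy) = d(cy) = d(dy).
\]
The result now follows from \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:disjoint}$]
Let $(h,k)$ be either $(g,z)$ or $(z,g)$. Put $u := c - c^h$ and $V := [A,k]$. As $u \in [A,h]$, Lemma \ref{lem:annihilate} gives $uV = 0$. Moreover, $k$ fixes $u$ and hence $u^2$. So $\ad_{u^2}$ commutes with $k$ and preserves $V$. By Lemma \ref{lem:key}, $\tau_c$ and $\tau_{c^h} = h^{-1}\tau_c h$ agree on $V$. Since $h$ fixes $V$ pointwise, this says that $y^{\tau_c} = y^{\tau_c h}$ for all $y \in V$. That is, $(k-1)\tau_c(h-1) = 0$. We have shown that
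\[
(z-1)\tau_c(g-1) = 0 = (g-1)\tau_c(z-1).
\]
Multiplying the first equation on the left by $\tau_c$, and the second on the right, completes the proof.
\end{proof}

\subsection{The subdirect decomposition}

From now on, $A$ is generated by a set $X$ of axes which is invariant under the Miyamoto group $G$. Let $R$ be the linear span of $G$ in $\End(A)$. This is an associative ring with identity.

\begin{corollary}\label{cor:R}
Let $a,b \in X$ and $\rho = \tau_a\tau_b$. Then $(\rho^2-1)R(\rho^3-1) = 0$.
\end{corollary}
\begin{proof}
By Propositions \ref{prop:pair} and \ref{prop:disjoint} and induction on the length of $h \in G$ as a word in the Miyamoto involutions, $\rho^2$ and $h\rho^3h^{-1}$ are disjoint. Hence $(\rho^2-1)h(\rho^3-1) = 0$ for all $h \in G$.
\end{proof}

\begin{lemma}\label{lem:centre}
The group $G$ has trivial centre.
\end{lemma}
\begin{proof}
For $a,b \in X$, the relation $a_0 - a_2 = a_3 - a_{-1}$ from \eqref{eq:delta} reads
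\[
a - a^{\tau_b} = b^{\tau_a\tau_b} - b^{\tau_a}.
\]
The right hand side depends on $a$ only through $\tau_a$. Let $g \in Z(G)$. Then $\tau_{a^g} = \tau_a$, so $e := a^g - a$ is fixed by every $\tau_b$, and hence by $g$. Thus $a^g = a + e$ and $a^{g^{-1}} = a - e$. Both of these are idempotents, which forces $e^2 = 0$ and $ae = \frac{1}{2}e$. As $\frac{1}{2}$ is not an eigenvalue of $\ad_a$, we have $e = 0$. So $g$ fixes every element of $X$ and $g = 1$.
\end{proof}

We use the standard fact that the intersection of the prime ideals of an associative ring is a locally nilpotent ideal \cite[\S 10]{Lam}.

\begin{proof}[Proof of Theorem $\ref{main:groups}$]
The converse statement is Example \ref{ex:product}. By Proposition \ref{prop:pair} and Lemma \ref{lem:centre}, we already know that $(de)^6 = 1$ and $Z(G) = 1$.

For a prime ideal $P$ of $R$, let $G_P$ be the image of $G$ in the group of units of $R/P$. If $d,e \in D$, then Corollary \ref{cor:R} shows that $P$ contains $(de)^2 - 1$ or $(de)^3 - 1$. So $G_P$ is a $3$-transposition group with respect to the non-trivial images of the elements of $D$. Let $U$ be the intersection of the kernels of all the maps $G \to G_P$. Then $G/U$ is a subdirect product of $3$-transposition groups, and it is locally finite by Lemma \ref{lem:bounded}.

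The elements $g - 1$, for $g \in U$, lie in a locally nilpotent ideal of $R$. So every element of $U$ is unipotent and $U$ is a locally nilpotent group. If the characteristic is $3$, then $U$ is a locally finite $3$-group. An extension of one locally finite group by another is locally finite, so the proof is complete in this case.

Suppose that the characteristic is not $3$. Let $g \in U$ and $d \in D$. The commutator $[d,g] = dd^g$ lies in $U$ and has order dividing six. Since it is unipotent and $6 \neq 0$ in $\F$, it is trivial. Hence $U \leq Z(G) = 1$.
\end{proof}

\begin{corollary}
Let $A$ be an axial algebra of Jordan type $\eta \neq \frac{1}{2}$.
\begin{enumerate}
\item[$1.$] If $A$ is generated by $n$ axes, then the corresponding Miyamoto group is finite. In characteristic not $3$, its order is bounded in terms of $n$ alone.
\item[$2.$] If the Miyamoto group $G$ is almost simple, then $(G,D)$ is a $3$-transposition group.
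\end{enumerate}
\end{corollary}
\begin{proof}
Part one follows from Theorem \ref{main:groups} and Lemma \ref{lem:bounded}. In part two, every non-trivial normal subgroup of $G$ contains the socle, which is not locally nilpotent. So $U = 1$, and one of the maps $G \to G_P$ is injective.
\end{proof}

\section{Simple algebras and examples}\label{sec:examples}

We now prove Theorem \ref{main:algebras}. The value $\eta = \frac{1}{2}$ is allowed in this section.

\subsection{An algebra of dimension $15$}

Assume that $\eta \neq 2, -1, -\frac{1}{2}$. We use the generalised quadrangle of order two. Its \emph{points} are the fifteen $2$-subsets $ij$ of $\{1, \dots, 6\}$ and its \emph{lines} are the fifteen partitions of this set into three points. So two distinct points are collinear when they are disjoint. A point which is not on a line is collinear with exactly one point of that line.

Let $A$ have the points as a basis. We define the product so that each line is the standard basis of a subalgebra $\TC(\eta)$ and, for non-collinear points,
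\[
ij \cdot ik := \frac{\eta^2}{4}\sum_{w} \epsilon(w)\, w, \qquad
\epsilon(w) := \begin{cases} -1 & \mbox{if } i \notin w \mbox{ and } w \cap \{j,k\} \neq \emptyset, \\ 1 & \mbox{otherwise,} \end{cases}
\]
where $w$ runs over all points. We set $(x,y)$ to be $1$, $\frac{\eta}{2}$ or $\frac{\eta^2}{4}$ according as the points $x$ and $y$ are equal, distinct and collinear, or non-collinear. Both the product and the form are invariant under $S_6$.

\begin{proposition}\label{prop:15}
For each line $\ell$, the element $a_\ell := \frac{1}{1+\eta}\sum_{x \in \ell} x$ is an axis of Jordan type $\eta$. With these axes, $A$ has the properties in part one of Theorem $\ref{main:algebras}$. Over $\mathbb{R}$, the form is positive definite when $-\frac{1}{2} < \eta < 1$.
\end{proposition}

The only calculation with the product of non-collinear points is the following.

\begin{lemma}\label{lem:star}
Let $\{y_0,y_1,y_2\}$ be a line. Suppose that $x = y_0$, or that $x$ is a point off this line which is collinear with $y_0$. Then $x(y_1 + y_2) = \eta\, xy_0$.
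\end{lemma}
\begin{proof}
If $x = y_0$, this holds in $\TC(\eta)$. Otherwise, by symmetry, we may take $x = 12$, $y_0 = 56$, $y_1 = 13$ and $y_2 = 24$. The points with a negative sign in $xy_1$ and in $xy_2$ are
\[
\{23,24,25,26,34,35,36\} \quad \mbox{and} \quad \{13,14,15,16,34,45,46\}.
\]
These sets have only $w := 34$ in common and their union omits only $x$ and $y_0$. So $x(y_1+y_2) = \frac{\eta^2}{2}(x + y_0 - w) = \eta\, xy_0$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:15}$]
For $\ell = \{ij,kl,mn\}$, let $\tau = \tau_\ell$ be the permutation $(i\,j)(k\,l)(m\,n)$. For a point $x \notin \ell$, let $\bar{x}$ be the point of $\ell$ collinear with $x$. Then $\{\bar{x}, x, x^\tau\}$ is a line and, by Lemma \ref{lem:star},
\[
a_\ell\, x = \bar{x}x = \tfrac{\eta}{2}(\bar{x} + x - x^\tau).
\]
Also, $a_\ell$ is the identity of the subalgebra spanned by $\ell$. Hence $A$ is the direct sum of
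\begin{gather*}
A_1 = \langle y : y \in \ell \rangle, \qquad A_\eta = \langle x - x^\tau : x \notin \ell \rangle, \\
A_0 = \langle x + x^\tau - \eta\bar{x} : x \notin \ell \rangle,
\end{gather*}
which have dimensions $3$, $6$ and $6$. The automorphism $\tau$ fixes $A_1 \oplus A_0$ and negates $A_\eta$, which gives all the fusion rules involving $\eta$. Clearly $A_1A_1 \subseteq A_1$, and Lemma \ref{lem:star} for the line $\{\bar{x}, x, x^\tau\}$ gives $A_1A_0 = 0$. If $y \in \ell$ and $x \notin \ell$, then $(y,x) = \frac{\eta}{2}(y,\bar{x})$. So $A_1 \perp A_0$, and the three eigenspaces are pairwise orthogonal.

Next, we show that $\ad_y$ is self-adjoint for each point $y$, so that the form is a Frobenius form. The three involutions $\tau_\ell$ with $y \in \ell$ generate an elementary abelian group of order eight. Their joint eigenspaces are pairwise orthogonal and invariant under $\ad_y$. On the fixed space of any one $\tau_\ell$, the map $\ad_y$ is self-adjoint, since $A_1$ is $\TC(\eta)$ with its usual form and $yA_0 = 0$. This leaves the joint eigenspace on which all three act as $-1$. The group permutes the eight points not collinear with $y$ regularly, and each other point is fixed by one of the three $\tau_\ell$. So this last eigenspace is $1$-dimensional and $\ad_y$ is self-adjoint on it as well.

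Now $A_0A_0 \subseteq A_1 \oplus A_0$ and $(A_0A_0, A_1) = (A_0, A_0A_1) = 0$. As the form is non-degenerate on $A_1$, we get $A_0A_0 \subseteq A_0$. So $a_\ell$ is an axis with Miyamoto involution $\tau_\ell$. These involutions generate $S_6$. If distinct lines $\ell$ and $\ell'$ meet in $y$, then $a_\ell a_{\ell'} = y$, so the axes generate $A$. They do not span it, because each line has exactly one point containing $1$ and exactly one containing $2$.

The collinearity graph is strongly regular with eigenvalues $6$, $1$ and $-3$. So the eigenvalues of the Gram matrix are
\[
(1+\eta)(1+2\eta), \qquad (1-\tfrac{\eta}{2})(1+\eta), \qquad (1-\tfrac{\eta}{2})(1-\eta).
\]
This gives the claims about the form. Finally, let $I$ be a non-zero ideal. There are $v \in I$ and a point $y$ with $(v,y) \neq 0$. For a line $\ell$ through $y$, the component of $v$ in $A_1(a_\ell)$ is non-zero and lies in $I$. Since $\TC(\eta)$ is simple, $I$ contains $\ell$, and then every line meeting $\ell$. These lines cover all the points, so $I = A$.
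\end{proof}

Note that in a quotient of a Matsuo algebra, the standard axes have $\dim A_1 \leq 1$ and the axes of Example \ref{ex:complement} have $\dim A_0 \leq 1$. So the axes $a_\ell$ are of neither kind.

\subsection{Algebras generated by three axes}

Assume that $\eta \neq 2, -1, -\frac{1}{4}, \frac{5}{4}$. We start from a direct sum of three Matsuo algebras and alter those products on which the fusion law imposes no condition.

Let $G = 3^2{:}2$ be generated by the involutions $\tau_u \colon v \mapsto -u-v$ of $\F_3^2$, for $u \in \F_3^2$. We write $\bar{v} \in \F_3$ for the first coordinate of $v$. Let
\[
B_1 := M_9(\eta), \qquad B_2 := M_9(1-\eta), \qquad B_3 := \TC(\eta),
\]
with standard bases $p_v$, $q_v$ and $x_i$, where $v \in \F_3^2$ and $i \in \F_3$. By Lemma \ref{lem:matsuo}, these algebras are simple and unital. Let $\iota$ be the identity of $B_2$ and $1_B$ that of $B := B_1 \oplus B_2 \oplus B_3$. By Example \ref{ex:complement}, the nine elements
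\[
a_v := p_v + (\iota - q_v) + x_{\bar{v}}
\]
are axes of Jordan type $\eta$ in $B$, and the Miyamoto involution of $a_v$ is the natural action of $\tau_v$.

Let $S$ be the $2$-dimensional $G$-module spanned by $f_0, f_1, f_2$, where $f_0 + f_1 + f_2 = 0$ and $\tau_u$ maps $f_i$ to $f_{-\bar{u}-i}$. We identify $\bigwedge^2 S$ with $\F$. Define $G$-equivariant linear maps $\mu, \nu \colon B \to S$ by
\begin{align*}
\mu(p_v) &= f_{\bar{v}}, & \mu(q_v) &= 0, & \mu(x_i) &= -f_i, \\
\nu(p_v) &= 0, & \nu(q_v) &= -f_{\bar{v}}, & \nu(x_i) &= -f_i.
\end{align*}
Both vanish on $\iota$ and hence on each $a_v$. So the symmetric bilinear form
\[
\psi(x,y) := \mu(x) \wedge \nu(y) + \mu(y) \wedge \nu(x)
\]
on $B$ satisfies
\begin{equation}\label{eq:psi}
\psi(a_v, B) = 0, \qquad \psi(x^{\tau_v}, y^{\tau_v}) = -\psi(x,y), \qquad \psi(B_i,B_j) \neq 0 \mbox{ for } i \neq j.
\end{equation}
Let $\chi \colon B \to \F$ be the $G$-invariant linear map with $\chi(p_v) = \eta$ which vanishes on $B_2 \oplus B_3$. Then $\chi(a_v) = \eta$.

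Now let $C$ be a commutative algebra with a basis $c_1, c_2, \dots$, which may be finite or empty. If $\dim C = n$ is finite, put $c_{n+1} := 0$. Let $N$ be a vector space with a basis consisting of $r_0$ and one vector $r_i$ for each basis vector $c_i$. On
\[
A := B \oplus C \oplus N,
\]
we define a commutative product $*$ by
\begin{align*}
x * y &= xy + \psi(x,y)r_0, & x * c_i &= 0, & x * r_i &= \chi(x)r_i, \\
c_i * c_j &= c_ic_j, & c_i * r_j &= \delta_{j,0}\, r_i, & r_i * r_j &= \delta_{i,j}(1_B + c_{i+1}),
\end{align*}
where $x,y \in B$. The second row is a version of the classical way of embedding a countably generated non-associative algebra in one with a single generator.

\begin{proposition}\label{prop:wild}
The $a_v$ are axes of Jordan type $\eta$ in $(A,*)$. With these axes, $A$ has the properties in part two of Theorem $\ref{main:algebras}$.
\end{proposition}
\begin{proof}
Clearly, $C$ is a subalgebra and $\dim A = 2\dim C + 22$. Extend the action of $G$ to $A$ by letting each $\tau_v$ fix $C$ and negate $N$. By \eqref{eq:psi}, $G$ preserves the product. The map $\ad_{a_v}$ acts on $B$ as before, on $C$ as $0$ and on $N$ as $\eta$. So its $\eta$-eigenspace is the $(-1)$-eigenspace of $\tau_v$. Again by \eqref{eq:psi}, $\psi$ vanishes on $B_+(a_v) \times B_+(a_v)$. Hence the fixed subalgebra of $\tau_v$ is the direct sum of the algebras $B_+(a_v)$ and $C$, with their original products. It follows that $a_v$ is an axis and that the Miyamoto group is $G$.

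Let $L \subseteq \End(A)$ be the unital associative algebra generated by the nine maps $\ad_{a_v}$. The projections of the $a_v$ span each $B_i$. For $B_2$, this is because $\sum_v(\iota - q_v) = 4(1+\eta)\iota \neq 0$. So the $L$-submodules of $B_i$ are its ideals, and $B_i$ is an irreducible $L$-module. The three are pairwise non-isomorphic, since $\dim B_3 = 3$ and the $1$-eigenspace of $\ad_{a_v}$ has dimension one in $B_1$ and four in $B_2$. Therefore $A$ is a semisimple $L$-module with homogeneous components $B_1$, $B_2$, $B_3$, $C$ and $N$.

Let $A'$ be the subalgebra generated by $a_{(0,0)}$, $a_{(1,0)}$ and $a_{(0,1)}$. It is invariant under their Miyamoto involutions, so it contains all nine axes and is an $L$-submodule. As $a_v$ has a non-zero component in each $B_i$, we have $B \subseteq A'$. By \eqref{eq:psi},
\begin{equation}\label{eq:r0}
B_i * B_j = \F r_0 \qquad \mbox{for } i \neq j.
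\end{equation}
So $r_0 \in A'$. Since $c_{i+1} = r_i * r_i - 1_B$ and $r_{i+1} = c_{i+1} * r_0$, induction gives $A' = A$.

Let $I$ be a non-zero ideal. It is the sum of its intersections with the homogeneous components. If $I$ meets some $B_i$ non-trivially, then it contains $B_i$, and so $r_0 \in I$ by \eqref{eq:r0}. If $0 \neq c \in I \cap C$, then $0 \neq c * r_0 \in I \cap N$. So in all cases $I \cap N \neq 0$, and hence $I$ contains some $1_B + c_{i+1}$. This has a non-zero component in each summand of $B$, so $I$ contains $B$ and with it the generators of $A$. Thus $A$ is simple.

Finally, let $(\cdot,\cdot)$ be a bilinear form which associates with $*$ and put $\lambda(w) := (r_0,w)$. Then $\lambda(a_v * w) = \eta\lambda(w)$. So $\lambda$ vanishes on $C$, and its kernel in $B_i$ is an $L$-submodule of codimension at most one, which must be $B_i$. By \eqref{eq:psi}, we can write $r_0 = x * y$ with $x \in B_1$ and $y \in B_2$. For $r \in N$, we have $\lambda(r) = (x, y * r) = 0$, because $\chi(y) = 0$. Hence $r_0$ lies in the ideal $\{w \in A : (w,A) = 0\}$. As $A$ is simple, the form is zero.
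\end{proof}

Propositions \ref{prop:15} and \ref{prop:wild} together prove Theorem \ref{main:algebras}.

\begin{remark}
In the last construction, $C$ is exactly the common annihilator of the nine axes. So a classification of the simple $3$-generated axial algebras of Jordan type $\eta$ would include one of all commutative algebras of countable dimension. A reasonable problem which remains is to classify the algebras that are irreducible under multiplication by their axes. This class contains the simple quotients of Matsuo algebras and the algebra of Proposition \ref{prop:15}. We have not determined its other members.
\end{remark}

\end{document}
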